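\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\head}[1]{\par\medskip{\bf #1}\ }

\begin{document}

\begin{center}
{\large ON THE LAGRANGE SPECTRUM IN HIGH DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\itshape The $d$-dimensional Lagrange spectrum is the set
$$
\LL_d=\Big\{\liminf_{t\to\infty}t\,\psi_\xi^d(t)\ \Big|\ \xi\in\R^d\Big\},
\qquad
\psi_\xi(t)=\min_{1\le q\le t}\ \min_{p\in\Z^d}|q\xi-p|.
$$
Let $\gamma_d$ be its supremum. We prove that for the Euclidean norm and all large $d$ the spectrum is an interval:
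$$
[0,\gamma_d)\subset\LL_d\subset[0,\gamma_d].
$$
The proof assumes the algebraic independence of logarithms of algebraic numbers, a proof of which has just been announced. With no hypothesis, we prove that $\LL_d\supset[0,\gamma_d/(66d^2)]$ for every norm and every $d\ge2$.}
\end{abstract}

\bigskip

We begin in dimension one. The numbers $\liminf t\psi_\xi(t)$, $\xi\in\R$, form the Lagrange spectrum $\LL_1$, and the numbers $\limsup t\psi_\xi(t)$ form the Dirichlet spectrum. Both sets have gaps. The largest point of $\LL_1$ is $1/\sqrt5$, and A.~Markov showed that the part above $1/3$ is discrete and comes from quadratic irrationals. M.~Hall (1947) proved that $\LL_1$ contains an interval $[0,c]$, now called Hall's ray. G.~Freiman (1975) found the largest such interval, $[0,0.2208\dots]$. All these results rest on continued fractions; see \cite{CF}.

\medskip

Now let $d\ge2$, let $|\cdot|$ be a norm on $\R^d$, and let $\omega$ be the volume of its unit ball. With $\psi_\xi$ as in the abstract, put
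$$
\lambda(\xi)=\liminf_{t\to\infty}t\,\psi_\xi^d(t),\qquad
\LL_d=\{\lambda(\xi)\mid\xi\in\R^d\},\qquad \gamma_d=\sup\LL_d .
$$
The Dirichlet spectrum $\mathbb D_d$ is defined in the same way with $\limsup$. By Minkowski's theorem both spectra lie in $[0,2^d/\omega]$. Badly approximable vectors exist, so $\gamma_d>0$.

R.~Akhunzhanov and D.~Shatskov (\cite{AS}, 2013) discovered that the gaps in the Dirichlet spectrum disappear in the Euclidean plane:
$$
\mathbb D_2=\left[0,\tfrac2{\sqrt3}\right].
$$
J.~Schleischitz (\cite{Sch}, 2022) proved that $\mathbb D_d$ is an interval for the maximum norm. A.~Agin and B.~Weiss (\cite{AW}, 2024) proved this for every norm.

Less is known about the Lagrange spectrum. H.~Davenport and K.~Mahler (\cite{DM}, 1946) found that $\gamma_2=2/\sqrt{23}$ for the Euclidean norm; the Euclidean constants $\gamma_d$ with $d\ge3$ are unknown. D.~Kleinbock (\cite{K}, 2026) proved that
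$$
\overline{\LL_d}=[0,\gamma_d].
$$
Y.~Cheung, Z.\,W.~Wang and R.~Zhang (\cite{CWZ}, 2026) proved that $\LL_2$ contains all sufficiently small positive numbers. Y.~Wei and B.~Yang (\cite{WY}, 2026) extended this to all $d$, and also to weighted approximation. These two theorems do not compare the length of the ray with $\gamma_d$. Whether $\LL_d$ is an interval, as $\mathbb D_d$ is, is stated as an open question in \cite{CWZ}.

We answer this question for the Euclidean norm in high dimensions. One lemma of the proof uses the following special case of Schanuel's conjecture.

\head{Hypothesis (S).} {\it Logarithms of algebraic numbers that are linearly independent over $\Q$ are algebraically independent.}

\head{Remark.} According to \cite[Remark 1]{L}, OpenAI announced a proof of Schanuel's conjecture on December 12, 2026, together with a formal proof in Lean. That proof has not been refereed and we have not checked it. We therefore keep (S) as an explicit hypothesis.

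\head{Theorem 1.} {\it Assume (S). For the Euclidean norm and all sufficiently large $d$,}
$$
[0,\gamma_d)\subset\LL_d\subset[0,\gamma_d].
$$

We do not decide whether $\gamma_d$ itself belongs to $\LL_d$. Theorem 1 follows from three more precise statements, in which (S) is needed only for Theorem 4(b).

\head{Theorem 2.} {\it For every $d\ge2$ and every norm,}
$$
\left[0,\frac{\gamma_d}{66\,d^2}\right]\subset\LL_d .
$$

\head{Remark.} The spectrum is often written in terms of $\liminf t^{1/d}\psi_\xi(t)=\lambda(\xi)^{1/d}$. In that normalization Theorem 2 says that Hall's ray covers a proportion $1-O(d^{-1}\log d)$ of the interval from $0$ to the top of the spectrum, uniformly in the norm.

\head{Definition.} Let $\alpha_d$ be the supremum of $\lambda(\xi)$ over all $\xi$ such that $1,\xi_1,\dots,\xi_d$ is a basis of a real number field of degree $d+1$.

\head{Theorem 3.} {\it For every $d\ge2$ and every norm, each $c$ with $\alpha_d<c<\gamma_d$ belongs to $\LL_d$.}

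\head{Theorem 4.} {\it For all sufficiently large $d$ the following hold.

(a) For every norm, $\gamma_d\ge\dfrac1{1000\,(d+1)^3\,\omega}$.

(b) Assume (S). For the Euclidean norm, $\alpha_d\le\dfrac{0.97^d}{\omega}$.}

\head{Remark.} Theorem 4 gives $\alpha_d<\gamma_d/(66d^2)$ for large $d$. The intervals in Theorems 2 and 3 then overlap, and Theorem 1 follows. The proofs also show that each value in these intervals is attained by uncountably many vectors in every ball. (The value $0$ is attained almost everywhere, so below we consider only $c>0$.)

\head{Remark.} The classical lower bounds for the constants of simultaneous approximation come from number fields; see \cite{DM,Ca,Sz}. Theorem 4 shows, under (S), that in the Euclidean case number fields miss the true constant by an exponential factor.

\medskip

We now pass to lattices.

\head{Definition.} Put $n=d+1$. For $v=(x,y)\in\R^d\times\R$ let
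$$
\|v\|=\max(|x|,|y|),\qquad F(v)=|x|^d|y|.
$$
Linear maps and functionals carry the corresponding operator norms. In the group $G=\mathrm{SL}_n(\R)$ consider
$$
g_t(x,y)=(e^{t/d}x,\,e^{-t}y),\qquad u(\eta)(x,y)=(x+y\eta,\,y)\quad(\eta\in\R^d).
$$
Let $U^-$ be the group of maps $(x,y)\mapsto(x,y+l(x))$ with $l$ linear. Let $M$ be the group of matrices $\diag(B,\beta)\in G$ with $B$ of size $d\times d$ and $\beta>0$. For a lattice $\Lambda$ of covolume $1$ put
$$
\chi(\Lambda)=\min_{v\in\Lambda\setminus\{0\}}\|v\|^n,\qquad
D(\Lambda)=\inf_{t\ge0}\chi(g_t\Lambda),\qquad
\mu(\Lambda)=\inf_{t\in\R}\chi(g_t\Lambda)=\inf_{v\in\Lambda\setminus\{0\}}F(v).
$$
Finally, let $\Lambda_\xi=u(\xi)\Z^n$ and $\chi_\xi(t)=\chi(g_t\Lambda_\xi)$.

\head{Remark.} Dani's correspondence, in the form of \cite[Proposition 1.2]{K}, states that
$$
\lambda(\xi)=\liminf_{t\to\infty}\chi_\xi(t).
$$
The function $\chi$ is bounded and continuous, and $\{\chi\ge c\}$ is compact for $c>0$ by Mahler's criterion. The functions $D$ and $\mu$ are upper semicontinuous. For $g\in G$ we have
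\begin{equation}\label{lip}
\|g^{-1}\|^{-n}\chi(\Lambda)\le\chi(g\Lambda)\le\|g\|^n\chi(\Lambda).
\end{equation}
The group $M$ commutes with $g_t$ and normalizes $U^-$. Hence for $g\in M$ the inequalities \eqref{lip} hold for $D$ and $\mu$ as well.

\head{Definition.} Let $\Omega(\Lambda)$ be the set of limit points of $g_t\Lambda$ as $t\to+\infty$. A lattice $\Lambda$ is {\it recurrent} if $\Lambda\in\Omega(\Lambda)$. A lattice $Z$ {\it ends at} a recurrent lattice $\Lambda$ if $Z\in U^-g_t\Lambda$ for some $t$.

\head{Remark.} Every nonempty compact $g_t$-invariant set contains a recurrent lattice (Birkhoff), and $M$ preserves recurrence. If $Z$ ends at $\Lambda$, then $\Omega(Z)$ contains the whole orbit of $\Lambda$, and
\begin{equation}\label{ends}
\mu(Z)\le\liminf_{t\to\infty}\chi(g_tZ)=\mu(\Lambda)=D(\Lambda).
\end{equation}

\head{Lemma 1.} {\it For every $\eps>0$ there is an open neighbourhood $\mathcal O$ of $1$ in $G$ with the following property. Let $g_TY\in\mathcal OZ$ for lattices $Y,Z$ and some $T\ge0$. Then there are $\eta$ with $|\eta|<\eps$ and $h\in M$ with $\|h-1\|<\eps$ such that $Y'=u(\eta)Y$ satisfies
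$$
|\chi(g_tY')-\chi(g_tY)|<\eps\quad(t\le T),\qquad
|\chi(g_{T+t}Y')-\chi(g_tZ)|<\eps\quad(t\ge0).
$$
If $Z$ ends at $\Lambda$, then $Y'$ ends at $h\Lambda$.}

\head{Proof.} Every element of $G$ near $1$ is a product $u(-\eta_0)\bar uh$ with $\bar u\in U^-$, $h\in M$ and all three factors near $1$. So we may write $u(\eta_0)g_TY=\bar uhZ$. Put $\eta=e^{-T(1+1/d)}\eta_0$. Then $g_TY'=u(\eta_0)g_TY=\bar uhZ$. The elements $g_su(\eta_0)g_{-s}$ for $s\le0$ and $g_s\bar uhg_{-s}$ for $s\ge0$ stay near $1$. It remains to apply \eqref{lip}. \hfill$\square$

\medskip

The next lemma and its proof are Kleinbock's \cite{K}.

\head{Lemma 2.} {\it Let $\Lambda$ be recurrent and let $\mathcal B$ be a neighbourhood of $1$ in $M$. The vectors $\xi$ such that $\Lambda_\xi$ ends at $b\Lambda$ for some $b\in\mathcal B$ are dense in $\R^d$. Moreover $\gamma_d=\max\mu$, and the maximum is attained at a recurrent lattice.}

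\head{Proof.} Expanding horospheres equidistribute \cite{KM}. In particular, for any ball in $\R^d$ and any nonempty open set of lattices, there are $T\ge0$ and $\xi$ in the ball with $g_T\Lambda_\xi$ in that set. Together with Lemma 1 this gives the first claim.

If $\lambda(\xi)>0$, then $\Omega(\Lambda_\xi)$ is nonempty and $\mu\ge\lambda(\xi)$ on it. Thus $\gamma_d\le\sup\mu$. By semicontinuity the supremum is attained on a nonempty compact invariant set, hence at a recurrent lattice. The first claim and \eqref{ends} give the opposite inequality. \hfill$\square$

\medskip

We shall obtain exact values by infinitely many small corrections of $\xi$.

\head{Lemma 3.} {\it Let $c>0$ and let $\mathcal X\subset\{\xi\mid\lambda(\xi)>c\}$ be dense in $\R^d$. Suppose that for all $\xi\in\mathcal X$, $\eps>0$ and $T_0>0$ there are $\xi'\in\mathcal X$ and $T>T_0$ such that

1) $|\xi'-\xi|<\eps$;

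2) $|\chi_{\xi'}(t)-\chi_\xi(t)|<\eps$ for $0\le t\le T$;

3) $\big|\inf_{t\ge T}\chi_{\xi'}(t)-c\big|<\eps$.

\noindent Then every ball contains uncountably many $\xi$ with $\lambda(\xi)=c$.}

\head{Proof.} Start from $\xi_0\in\mathcal X$ inside the ball. Apply the assumption repeatedly, with $\eps_1$ small and $\eps_{k+1}\le\eps_k/2$, to get vectors $\xi_k$ and increasing times $T_k\to\infty$. Take $T_{k+1}$ so large that the minimum of $\chi_{\xi_k}$ on $[T_k,T_{k+1}]$ is within $\eps_k$ of $c$. The limit $\xi=\lim\xi_k$ lies in the ball, and $|\chi_\xi-\chi_{\xi_k}|\le\eps_k$ on $[0,T_{k+1}]$. Hence $\lambda(\xi)=c$.

We can also avoid any given sequence $\zeta_1,\zeta_2,\dots$. Since $\lambda(\xi_{k-1})>c$, property 3) forces $\xi_k\ne\xi_{k-1}$ if $\eps_k$ is small and $T_k$ is large. So we can arrange that $\xi_k\ne\zeta_k$, whether or not $\xi_{k-1}=\zeta_k$. Taking $\eps_{k+1}<|\xi_k-\zeta_k|/2$ then gives $\xi\ne\zeta_k$. \hfill$\square$

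\head{Proof of Theorem 2.} Let $0<c\le\gamma_d/(66d^2)$. As in \cite{K}, we move a lattice along $M$ and use the intermediate value theorem. The task is to realize this motion by corrections of $\xi$, while losing little.

\smallskip
{\it 1) A sublattice with a small automorphism.} Let $\Lambda_0$ be recurrent with $\mu(\Lambda_0)=\gamma_d$, and let $w_0$ be a shortest nonzero vector of $\Lambda_0$. The lattice $\Lambda_0/\Z w_0$ has minimum at least $\|w_0\|/2$ in the quotient norm. By Kuperberg's theorem \cite{Ku}, the product of the volumes of a symmetric convex body in $\R^d$ and its polar is at least $\pi^d/d!$. By Minkowski's theorem, the product of the minima of the quotient lattice and its dual is therefore at most $\frac4\pi(d!)^{1/d}\le\frac2\pi(d+1)\le d$. So there is a nonzero functional $\phi_0$, integral on $\Lambda_0$, with
$$
\phi_0(w_0)=0,\qquad \|w_0\|\,\|\phi_0\|\le2d .
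$$

Put $N=24d^2$. The sublattice $\{v\in\Lambda_0\mid\phi_0(v)\in N\Z\}$ has index at most $N$. Rescale it to covolume $1$ and call the result $\Lambda$. Then $\mu(\Lambda)\ge\gamma_d/N$. Rescaling $w_0$ and $\phi_0/N$ gives a nonzero $w\in\Lambda$ and a nonzero functional $\phi$, integral on $\Lambda$, with $\phi(w)=0$ and $\|w\|\,\|\phi\|\le1/(12d)$.

The lattice $\Lambda$ is recurrent. Indeed, let $g_{t_j}\Lambda_0=k_j\Lambda_0$ with $t_j\to\infty$ and $k_j\to1$. Along a subsequence, the maps $k_j^{-1}g_{t_j}$ induce one and the same permutation $P$ of the finitely many sublattices of $\Lambda_0$ of a given index. Then $P\Lambda'\in\Omega(\Lambda')$ for each such sublattice $\Lambda'$. This relation is transitive and $P$ has finite order, so $\Lambda'\in\Omega(\Lambda')$.

\smallskip
{\it 2) Two steps.} Write $w=(w',w'')$ and $\phi(x,y)=\phi'(x)+\phi''y$. Put
$$
a=\phi''w''=-\phi'(w').
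$$
We have $w''\ne0$, because $F(w)>0$. Also $\phi''\ne0$: otherwise the dual vectors $\phi\circ g_{-t}$ of the lattices $g_t\Lambda$ would tend to $0$, although these lattices stay in a compact set. So $a\ne0$. Define
$$
s_\pm=\frac{\log(1\pm a)}a,\qquad s_-<0<s_+ .
$$

After replacing $\phi$ by $2\phi$ if necessary, we may assume that $s_+/s_-$ is irrational. Otherwise
$$
(1+a)^p(1-a)^q=1=(1+2a)^{p'}(1-2a)^{q'}
$$
with positive integers $p,q,p',q'$. By the first equation $a$ is an algebraic integer. Since $0<|a|<1$, it has a conjugate $a'$ with $|a'|>1$. Then $|1\pm2a'|>1$, which contradicts the second equation.

We now have $\|w\|\,\|\phi\|\le\delta=1/(6d)$ and $|s_\pm|<3/2$. Let $E=\diag(w'\otimes\phi',\,a)$, so that $\|E\|\le\delta$ and
$$
e^{sE}=\diag\Big(I+\frac{1-e^{-as}}a\,w'\otimes\phi',\ e^{as}\Big)\in M .
$$
The maps $1\pm w\otimes\phi$ preserve $\Lambda$. With $\eta_\pm=\mp\phi''w'/(1\pm a)$, matrix multiplication gives
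$$
u(\eta_\pm)(1\pm w\otimes\phi)=
\begin{pmatrix}I\pm\dfrac{w'\otimes\phi'}{1\pm a}&0\\[2mm] \pm w''\phi'&1\pm a\end{pmatrix}\in U^-e^{s_\pm E}.
$$
Hence the lattices $Z_\pm=u(\eta_\pm)\Lambda$ end at $e^{s_\pm E}\Lambda$. Note that $|\eta_\pm|\le2\delta$.

\smallskip
{\it 3) The choice of an interval.} For $s\in\R$ let $I(s)=[\min(0,s)-2,\ \max(0,s)+2]$. For $b\in M$ put
$$
\Psi(b,s)=\min\mu(be^{rE}Z_\pm),
$$
where the minimum is over both signs and all $r$ such that $r$ and $r+s_\pm$ lie in $I(s)$. By \eqref{lip} the function $\Psi$ is continuous, and
$$
\Psi(1,0)\ge e^{-4\delta n}\mu(\Lambda)\ge\frac{\gamma_d}{24e\,d^2}>c .
$$
So $\mathcal B=\{b\mid\Psi(b,0)>c\}$ is an open neighbourhood of $1$ in $M$. Since $e^{sE}w=(e^{-as}w',e^{as}w'')$, taking $r=s-s_+$ and using \eqref{ends} gives
\begin{equation}\label{down}
\Psi(b,s)\le\mu(be^{sE}\Lambda)\le\|b\|^nF(w)\,e^{-(d-1)as}.
\end{equation}
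As $d\ge2$, the right side tends to $0$ when $as\to+\infty$. Thus for every $b\in\mathcal B$ there is $s$ with $\Psi(b,s)=c$.

\smallskip
{\it 4) The corrections.} Let $\mathcal X$ consist of all $\xi$ such that $\Lambda_\xi$ ends at $b\Lambda$ for some $b\in\mathcal B$. This set is dense by Lemma 2, and $\lambda>c$ on it by \eqref{down} with $s=0$. Take $\xi\in\mathcal X$, the corresponding $b$, and $s$ with $\Psi(b,s)=c$.

On a half-open interval of length $s_+-s_-$, exactly one of the steps $r\mapsto r+s_\pm$ keeps a given point in the interval. The resulting map is an irrational rotation. Using overlapping intervals of this kind, we can walk from any interior point of $I(s)$ to a dense set of points without leaving the interior of $I(s)$. Walk from $0$ until a step close to the minimizing step can be made, make it, and walk back close to $0$. This gives points $0=r_0,r_1,\dots,r_k$ and lattices $Z_j\in\{Z_+,Z_-\}$, according to the sign of the $j$th step, such that
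\begin{equation}\label{walk}
|r_k|\quad\text{and}\quad\Big|\min_{1\le j\le k}\mu(be^{r_{j-1}E}Z_j)-c\Big|\quad\text{are as small as we wish.}
\end{equation}

One step is realized as follows. Suppose that $\Lambda_\zeta$ ends at $b_1\Lambda$, where $b_1\in M$. As $\sigma\to-\infty$, the lattice $Z=g_\sigma b_1Z_\pm$ differs from $g_\sigma b_1\Lambda\in\Omega(\Lambda_\zeta)$ by an element of $G$ tending to $1$, and $D(Z)\to\mu(b_1Z_\pm)$. Lemma 1 therefore gives a vector $\zeta'$ and an arbitrarily large $T$ for which the following hold with arbitrarily small errors: $\zeta'$ is close to $\zeta$; the function $\chi_{\zeta'}$ is close to $\chi_\zeta$ on $[0,T]$; its infimum on $[T,\infty)$ is close to $\mu(b_1Z_\pm)$; and $\Lambda_{\zeta'}$ ends at $b_2\Lambda$ with $b_2$ close to $b_1e^{s_\pm E}$.

Starting from $\xi$, realize the $k$ steps in turn at times $T_1<\dots<T_k$. Choose $T_{j+1}$ so large that the infimum produced by the $j$th step is nearly attained before $T_{j+1}$. If all the errors are small enough, the final vector $\xi'$ lies in $\mathcal X$, because $\mathcal B$ is open. By \eqref{walk} it has properties 1)--3) of Lemma 3 with $T=T_1$. Theorem 2 is proved. \hfill$\square$

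\medskip

Next we describe the lattices that correspond to number fields.

\head{Definition.} A lattice $\Lambda$ is {\it algebraic} if $\tau\Lambda=\Lambda$ for some $\tau=\diag(B,\beta)\in M$ such that all eigenvalues of $B$ have modulus greater than $1$.

\head{Remark.} Every nonconstant monic integer factor of the characteristic polynomial of $\tau$ has constant term $\pm1$, and so must have the root $\beta$. This root is simple, so the polynomial is irreducible. Thus $K=\Q[\tau]$ is a field of degree $n$, and $\R^n$ is a free module of rank one over
$$
K_\R=\R[\tau]\cong\R^{r_1}\times\C^{r_2},\qquad r_1\ge1.
$$
Let $\T$ be the identity component of the group of elements of norm $1$ in $K_\R$. It contains all $g_t$, since the projections onto the two blocks are polynomials in $\tau$. The stabilizer $\mathcal U$ of $\Lambda$ in $\T$ consists of units of $K$, and $\T/\mathcal U$ is compact by Dirichlet's unit theorem. So $g_t$ acts on $\T\Lambda$ as a linear flow on a torus. In particular $\Lambda$ is recurrent.

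\head{Lemma 4.} {\it The supremum of $\mu$ over all algebraic lattices equals $\alpha_d$.}

\head{Proof.} The group $M$ preserves the class of algebraic lattices. By Lemma 2 and \eqref{ends}, it is enough to show that $\Lambda_\xi$ ends at an algebraic lattice exactly when $1,\xi_1,\dots,\xi_d$ is a basis of a number field.

Suppose that $\Lambda_\xi$ ends at an algebraic lattice. The group $U^-$ fixes $(0,1)$. Hence $(-\xi,1)$ is an eigenvector of an integer matrix with irreducible characteristic polynomial, and its coordinates form a basis of the field generated by the eigenvalue.

Conversely, let $1,\xi_1,\dots,\xi_d$ be a basis of a real field. By the unit theorem there is a unit $\beta>0$ whose other conjugates have modulus greater than $1$. Replace it by a power that has norm $1$ and preserves $\Z+\Z\xi_1+\dots+\Z\xi_d$. It gives an automorphism of $\Lambda_\xi$ with eigenvector $(0,1)$ and eigenvalue $\beta$. Some element of $U^-$ takes the complementary invariant hyperplane to $\R^d\times\{0\}$, and it takes $\Lambda_\xi$ to an algebraic lattice. \hfill$\square$

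\head{Proof of Theorem 3.} The idea is to close up a recurrent orbit, as in Anosov's closing lemma. The closed orbit is algebraic, so it must eventually descend below the level $c$. It does so very slowly, and we leave it at the right moment. Orbits that close up modulo $M$ are also used, in a different way, in \cite{CWZ}.

The set $\mathcal X=\{\xi\mid\lambda(\xi)>c\}$ is dense by Lemma 2. Let $\xi\in\mathcal X$ and $\eps>0$. Choose $c'$ with $c<c'<\min(c+\eps,\lambda(\xi))$, and choose a recurrent $\Lambda\in\Omega(\Lambda_\xi)$. Then $\mu(\Lambda)>c'$. We shall find a sequence of lattices $Z$ such that
\begin{equation}\label{goal}
Z\to\Lambda,\qquad D(Z)\to c'.
\end{equation}
Lemma 1 then gives $\xi'$ and an arbitrarily large $T$ with properties 1) and 2) of Lemma 3 and with $c<\inf_{t\ge T}\chi_{\xi'}(t)<c+\eps$. In particular $\xi'\in\mathcal X$, and Lemma 3 finishes the proof.

Take a sequence $t\to\infty$ with $g_t\Lambda=k\Lambda$ and $k\to1$. Limits and $o(1)$ refer to this sequence unless we say otherwise. The map $\tau=k^{-1}g_t$ preserves $\Lambda$, and $e^{-t/d}\tau\to\diag(I,0)$. Hence $\tau$ has an invariant hyperplane tending to $\R^d\times\{0\}$ and an invariant line tending to $\{0\}\times\R$. Choose $f\in G$, $f\to1$, that takes them to these two subspaces. Then $f\tau f^{-1}=\diag(e^{t/d}B,\,e^{-t}/\det B)$ with $B\to I$. In other words,
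$$
\tau_*=f\tau f^{-1}=h^{-1}g_t,\qquad h\in M,\quad h\to1 .
$$
The lattice $\Lambda_*=f\Lambda$ is preserved by $\tau_*$. So it is algebraic, and $D(\Lambda_*)=\mu(\Lambda_*)\le\alpha_d$.

We have $g_tfg_{-t}=hfk^{-1}\to1$. The diagonal blocks of $g_sfg_{-s}$ do not depend on $s$, and the norms of the other two blocks are monotone in $s$. Therefore
\begin{equation}\label{shadow}
g_sfg_{-s}\to1\quad\text{uniformly for }0\le s\le t .
\end{equation}

Write $f=u(-\eta_0)\bar uh_0$ with $\bar u\in U^-$, $h_0\in M$ and all factors tending to $1$. Put
$$
Z_0=u(\eta_0)\Lambda_*=\bar uh_0\Lambda,\qquad Z_j=\tau_*^{-j}Z_0=u(\eta_j)\Lambda_* ,
$$
where $u(\eta_j)=\tau_*^{-j}u(\eta_0)\tau_*^{j}$. For large $t$ we have $|\eta_j|\le2^{-j}|\eta_0|$. So $Z_j\to\Lambda$ uniformly in $j$. Also $D(Z_0)\ge\mu(\Lambda)-o(1)$.

The element $g_su(\eta_{j+1})g_{-s}$ equals $hu(\eta_j)h^{-1}$ at $s=t$, and it is closer to $1$ for $s<t$. With \eqref{shadow} this gives $\chi(g_sZ_{j+1})\ge\mu(\Lambda)-o(1)$ for $0\le s\le t$. Moreover $g_tZ_{j+1}=hZ_j$. Hence
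$$
D(Z_{j+1})\ge\min\big(\mu(\Lambda),D(Z_j)\big)-o(1)\quad\text{uniformly in }j .
$$
For fixed $t$ we have $Z_j\to\Lambda_*$ as $j\to\infty$, and so $\limsup_jD(Z_j)\le\alpha_d<c'$. Let $j$ be the first index with $D(Z_j)<c'$. For large $t$ we have $j\ge1$, and then $D(Z_j)\ge c'-o(1)$. This proves \eqref{goal} and Theorem 3. \hfill$\square$

\head{Proof of Theorem 4(a).} We combine Siegel's mean value theorem with the induction used in the Lov\'asz local lemma and by Peres and Schlag \cite{PS}. Put
$$
m=n^3,\qquad p=\frac1{64m},\qquad \rho=\frac1{2n},
$$
and define $r$ by $2\omega r^n=p$. Call a lattice {\it bad} if it has a nonzero vector of norm less than $r$. By Siegel's theorem \cite{Si}, the mean number of such vectors in a Haar-random lattice is $p$. So such a lattice is bad with probability at most $p$.

\smallskip
{\it 1) An estimate.} Let $\Lambda$ have minimum at least $r/2$, and let $\eta$ be uniform in the ball $|\eta|\le\rho$. We claim that for large $n$ the lattice $g_mu(\eta)\Lambda$ is bad with probability at most $16p$.

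A nonzero vector $(x,y)\in\Lambda$ makes it bad if $|y|<re^m$ and $|x+y\eta|<\delta$, where $\delta=re^{-m/d}<r/4$. This forces $|y|\ge r/2$ and $|x|\le\rho|y|+\delta\le|y|$. For each such vector the probability is at most $(\delta/(\rho|y|))^d$. By Minkowski's second theorem, $\Lambda$ has a fundamental domain inside the ball of radius $R=n4^nr/p$.

There are at most $(1+28n^2R/r)^n=e^{O(n^2)}$ such vectors with $|y|<7n^2R$. Each contributes at most $(4n)^de^{-m}$, so their total is less than $p$ for large $n$.

If $|y|\ge7n^2R$, then every point $(x',y')$ within distance $R$ of $(x,y)$ satisfies
$$
|y'|\le(1+\tfrac1n)|y|,\qquad |x'|\le\rho|y'|+3R\le(1+\tfrac1n)\rho|y'| .
$$
Comparing the sum with an integral, we bound the contribution of these vectors by
$$
e\int_{|y'|<2re^m}\ \int_{|x'|\le(1+1/n)\rho|y'|}\Big(\frac{\delta}{\rho|y'|}\Big)^d dx'\,dy'\le4e^2\omega r^n<15p .
$$
This proves the claim.

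\smallskip
{\it 2) A random sequence.} Let $\Lambda_0$ be Haar-random and put $\Lambda_j=g_1u(\eta_j)\Lambda_{j-1}$, with independent $\eta_j$ distributed as above. With $\vartheta=e^{-1-1/d}<1/2$ we have
$$
\Lambda_{j+m}=g_m\,u(\eta_{j+1})\,u(\vartheta\eta_{j+2}+\dots+\vartheta^{m-1}\eta_{j+m})\,\Lambda_j .
$$
Let $P_j$ be the probability that none of $\Lambda_0,\dots,\Lambda_j$ is bad, and let $P_j=1$ for $j<0$. Then
$$
P_{j-1}-P_j\le16p\,P_{j-m}.
$$
For $j\ge m$ this follows from the claim, on conditioning on everything except $\eta_{j-m+1}$. For $j<m$ it holds because $\Lambda_j$ is Haar-random. Since $(1-32p)^m\ge1/2$, induction gives $P_j\ge(1-32p)P_{j-1}>0$.

By compactness there are $\Lambda_0,\eta_1,\eta_2,\dots$ for which no $\Lambda_j$ is bad. Let $Z=u(\sum_{j\ge1}\vartheta^{j-1}\eta_j)\Lambda_0$. Then $g_jZ=u(\eta_j')\Lambda_j$ with $|\eta_j'|\le1/n$. So $\chi(g_jZ)\ge r_0^n$ for all integers $j\ge0$, where $r_0^n=r^n/e$. A limit point $\Lambda$ of the sequence $g_jZ$ satisfies $\chi(g_j\Lambda)\ge r_0^n$ for all $j\in\Z$.

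A nonzero $v=(x,y)\in\Lambda$ therefore has $y\ne0$. Choose $j$ with $r_0/e\le e^{-j}|y|<r_0$. Then $e^{j/d}|x|\ge r_0$, and $F(v)\ge r_0^n/e$. By Lemma 2,
$$
\gamma_d\ge\frac{r^n}{e^2}=\frac1{128e^2n^3\omega}>\frac1{1000\,n^3\omega}.
$$
Theorem 4(a) is proved. \hfill$\square$

\medskip

It remains to bound $\mu$ on algebraic lattices. The next lemma is the only place where (S) is used. We use it in the usual way, to control the rank of a matrix of logarithms.

\head{Lemma 5.} {\it Assume (S). If $\Lambda$ is algebraic, then the orbit $\{g_t\Lambda\}$ is dense in $\T\Lambda$.}

\head{Proof.} Let $\Sigma$ be the set of embeddings of $K$ in $\C$, and let $\sigma_0$ be the real embedding $\tau\mapsto\beta$. The Lie algebra of $\T$ is
$$
\mathfrak t=\Big\{z\in\C^\Sigma\ \Big|\ z_{\bar\sigma}=\overline{z_\sigma},\ \sum z_\sigma=0\Big\},\qquad \dim_\R\mathfrak t=d .
$$
The flow is generated by the vector $v_0$ with coordinate $-1$ at $\sigma_0$ and $1/d$ elsewhere. Suppose that the orbit is not dense. By Kronecker's theorem, $v_0$ lies in the real span of independent vectors $\ell_1,\dots,\ell_k\in\exp^{-1}(\mathcal U)$ with $k<d$. These vectors are also independent over $\C$. Let $H$ be their complex span.

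The coordinates of the $\ell_i$ are logarithms of algebraic numbers, and all minors of order $k+1$ of the matrix $(v_0,\ell_1,\dots,\ell_k)$ vanish. Express these logarithms in a basis of their $\Q$-span. By (S), the minors vanish identically as polynomials in the basis. So they still vanish if we apply any $\Q$-linear map to the coordinates of the $\ell_i$.

For $g\in\mathrm{Gal}(\overline\Q/\Q)$ and $s\in\R$, apply the $\Q$-linear map
$$
z\mapsto z+s\log|g(e^z)| .
$$
It takes $\ell_i$ to $(1+sP)\ell_i$, where $P$ is the $\C$-linear operator given by $(Pz)_\sigma=\frac12(z_{g\sigma}+z_{\overline{g\sigma}})$. Hence $(1+sP)^{-1}v_0\in H$ for all small $s$. Differentiating at $s=0$ gives $Pv_0\in H$.

The vector $Pv_0$ has coordinate $-1$ at $g^{-1}\sigma_0$ and $1/d$ elsewhere. The Galois group is transitive on $\Sigma$, so these vectors span a space of dimension $d$. This contradicts $k<d$. \hfill$\square$

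\medskip

Zimmert \cite{Z} gave a method for finding elements of small norm. We cannot simply quote his bound. The connected group $\T$ does not change signs at the real places, and the Euclidean ball may be in any position relative to the orthants of $\R^{r_1}$. We therefore need an estimate that holds in each orthant separately.

\head{Lemma 6.} {\it Let $Q$ be a positive definite quadratic form on $\R^r$, let $O$ be an open orthant, and let $N(y)=|y_1\cdots y_r|$. Put
$$
A(s)=\int_Oe^{-\pi Q(y)}N(y)^{s-1}dy,\qquad \nu=\sup_{y\in O}N(y)\Big(\frac r{Q(y)}\Big)^{r/2}.
$$
Then for $1<s\le1.0005$ we have}
$$
\frac{A'(s)}{A(s)}\le\log\nu-r\Big(\frac12\log(2\pi e)+0.035\Big).
$$

\head{Proof.} We start with an inequality in one variable. Let $X>0$ be a random variable with $\E X=1$ and $\mathsf P(X>z)\le e^{-\kappa z}$ for all $z\ge0$, where $\kappa\ge0$. Then $\kappa\le1$, and we claim that
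\begin{equation}\label{haz}
\E\log X\le-\frac\kappa2-\frac{\kappa^2}{24}.
\end{equation}
For $\kappa=0$ this is Jensen's inequality, and the case $\kappa=1$ follows from the case $\kappa<1$. Let $0<\kappa<1$, $x=-\log(1-\kappa)$ and $L=x/\kappa$. Let $W$ be the minimum of $L$ and an exponential variable of rate $\kappa$. Then $\E W=1$, and $W$ stochastically dominates $\min(X,L)$. The function $\log z-z/L$ increases up to $z=L$ and then decreases, so its mean for $X$ is at most its mean for $W$. Thus
$$
\E\log X\le\E\log W=\log\frac x\kappa-\int_0^x\frac{1-e^{-z}}z\,dz .
$$
The right side tends to $0$ as $\kappa\to0$, and its derivative in $\kappa$ is $1/x-1/\kappa$. By the binomial series,
$$
\frac\kappa x=\int_0^1(1-\kappa)^z\,dz\le1-\frac\kappa2-\frac{\kappa^2}{12}.
$$
So the derivative is at most $-1/2-\kappa/12$, and \eqref{haz} follows.

Now we may assume that $O$ is the positive orthant. Put $a=s-1$. Let $y$ be a random point of $O$ with density $e^{-\pi Q}N^a/A(s)$, and let $\bar y=\E y$. Then $A'(s)/A(s)=\E\log N(y)$. Let $V\in(0,1)$ be independent of $y$ with $\mathsf P(V>z)=(1-z)^a$. We have
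$$
\E V=\frac1{1+a},\qquad \E\log V=-\sum_{j\ge1}\frac a{j(j+a)}\ge-2a .
$$
For $z\ge0$, with $e_j$ the $j$th basis vector,
$$
\mathsf P(Vy_j>z)=\E\Big(1-\frac z{y_j}\Big)_+^a=\frac1{A(s)}\int_Oe^{-\pi Q(y+ze_j)}N(y)^a\,dy .
$$
This function of $z$ is log-concave, since marginals of log-concave functions are log-concave \cite{P}. At $z=0$ it equals $1$ and has derivative $-k_j$, where $k_j=\pi\,\partial_jQ(\bar y)\ge0$. So it is at most $e^{-k_jz}$. Apply \eqref{haz} to $X=(1+a)Vy_j/\bar y_j$ and $\kappa_j=k_j\bar y_j/(1+a)$. We get
$$
\E\log\frac{y_j}{\bar y_j}\le-\frac{\kappa_j}2-\frac{\kappa_j^2}{24}+2a-\log(1+a).
$$
Let $\kappa$ be the average of the $\kappa_j$. By Euler's identity $2\pi Q(\bar y)=(1+a)r\kappa$. Use the point $\bar y$ in the definition of $\nu$, and sum over $j$:
$$
\frac1r\big(\E\log N(y)-\log\nu\big)\le-\frac12\log(2\pi)+\Big(\frac12\log\kappa-\frac\kappa2-\frac{\kappa^2}{24}\Big)+2a .
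$$
The expression in the large brackets is greatest at $\kappa=\sqrt{15}-3$, where it is less than $-0.536$. Since $2a\le0.001$, the lemma follows. \hfill$\square$

\head{Lemma 7.} {\it Let $n$ be sufficiently large. For every algebraic lattice $\Lambda$ and every positive definite quadratic form $Q$ of determinant $1$ on $\R^n$,}
$$
\inf\{Q(\mathbf tv)\mid\mathbf t\in\T,\ v\in\Lambda\setminus\{0\}\}\le0.97^2\,\frac n{2\pi e}.
$$

\head{Proof.} Write the infimum as $\rho^2n$ and suppose that $\rho\sqrt{2\pi e}>0.97$. Identify the $K_\R$-module $\R^n$ with $\R^{r_1}\times\C^{r_2}$, preserving volume. For a point $(y,z)$ put $N(y,z)=\prod|y_j|\prod|z_j|^2$. Every nonzero $v\in\Lambda$ has $N(v)\ne0$. Let $O_v$ be the orthant of $\R^{r_1}$ that contains its first component. The orbit $\T v$ is the level set $N=N(v)$ in $O_v\times\C^{r_2}$.

\smallskip
{\it 1) A lower bound for the norm.} Completing squares, write
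$$
Q(y,z)=Q_1(y)+\sum_{j=1}^{r_2}\big|L_j\big(z_j-l_j(y,z_1,\dots,z_{j-1})\big)\big|^2,
$$
where $L_j\colon\C\to\C$ and $l_j$ are real-linear. Composing $Q$ with an element of $\T$, we may assume that $\det Q_1=\prod|\det L_j|=1$. Let $A_v(s)$ and $\nu_v$ be the quantities of Lemma 6 for $Q_1$ and $O_v$.

Take $y\in O_v$ and put $R^2=Q_1(y)/r_1$. Choose $\zeta_j$ with $|L_j\zeta_j|^2=2R^2$ and $|\zeta_j|^2\ge2R^2/|\det L_j|$. Define successively $z_j=l_j\pm\zeta_j$, with the sign chosen so that $|z_j|\ge|\zeta_j|$. Then $Q(y,z)=nR^2$ and $N(y,z)\ge(2R^2)^{r_2}\prod|y_j|$. The orbit $\T v$ contains the multiple of $(y,z)$ by $(N(v)/N(y,z))^{1/n}$. Hence $N(v)\ge(\rho/R)^nN(y,z)$, and taking the supremum over $y$ gives
\begin{equation}\label{norm}
N(v)\ge\rho^n\,2^{r_2}\nu_v .
\end{equation}

\smallskip
{\it 2) A test function.} We use the Fourier transform with kernel $e^{-2\pi i\langle\cdot,\cdot\rangle}$. Let $J$ be the radial Schwartz function on $\C$ with
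$$
\widehat J(\zeta)=e^{-8\pi|\zeta|^2}\sum_{j=0}^7\frac{(8\pi|\zeta|^2)^j}{j!}.
$$
Then $J(0)=\widehat J(0)=1$, and $\widehat J$ is positive and decreasing in $|\zeta|$. For $\operatorname{Re}s>0$ put $B(s)=\int_\C J(z)|z|^{2s-2}dz$, where $dz$ is area measure. For $0<s<1$ the Fourier transform of $|z|^{2s-2}$ is $\pi^{1-2s}\frac{\Gamma(s)}{\Gamma(1-s)}|\zeta|^{-2s}$. This and analytic continuation give
$$
B(s)=\Big(\frac8\pi\Big)^{s-1}\Gamma(s)\prod_{j=1}^7\frac{j+1-s}j .
$$
In particular
$$
\frac{B'(1)}{B(1)}=\log\frac8\pi+\Gamma'(1)-\sum_{j=1}^7\frac1j<-\log\pi-1.09 .
$$
Fix a sufficiently small absolute constant $a\in(0,0.0005]$ and put $\sigma=1+a$. Then $B>0$ on $[1,\sigma]$, and on this interval
\begin{equation}\label{cplx}
\frac{B'(s)}{B(s)}\le\log2-2\Big(\frac12\log(2\pi e)+0.035\Big).
\end{equation}
Moreover, the product formula for $\Gamma$ gives, for real $t$,
\begin{equation}\label{vert}
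\Big|\frac{B(\sigma+it)}{B(\sigma)}\Big|^2=
\prod_{j=1}^7\Big(1+\frac{t^2}{(j-a)^2}\Big)\prod_{j=1}^\infty\Big(1+\frac{t^2}{(j+a)^2}\Big)^{-1}\le1 .
\end{equation}
Indeed, the factors with $j\le7$ together equal $1+O(a\min(1,t^2))$. For small $a$ this is absorbed by the factor with $j=8$.

Let $\Phi(y,z)=e^{-\pi Q_1(y)}\prod J(z_j)$. Then $\Phi(0)=\widehat\Phi(0)=1$, and $\widehat\Phi$ is positive and decreasing along rays from the origin. For $x>0$ define
$$
\Theta(x)=\int_{\T/\mathcal U}\ \sum_{v\in\Lambda\setminus\{0\}}\Phi(x^{-1/n}\mathbf tv)\,d\mathbf t ,
$$
where $d\mathbf t$ is the invariant probability measure. By Poisson summation, $(1+\Theta(x))/x$ is the average over $\mathbf t$ of the sum of $\widehat\Phi(x^{1/n}w)$ over all $w$ in the dual of $\mathbf t\Lambda$. Therefore
\begin{equation}\label{mono}
\frac{1+\Theta(x)}x\quad\text{is non-increasing and is at least }1 .
\end{equation}

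Unfold the integral. The substitution $(x,\mathbf t)\mapsto x^{-1/n}\mathbf tv$ takes $d\mathbf t\,dx/x$ to a constant multiple of Lebesgue measure divided by $N$. So for $\operatorname{Re}s>1$,
\begin{equation}\label{mellin}
\Xi(s)=\int_0^\infty\Theta(x)x^{-s}\frac{dx}x=C_\Lambda\sum_{v\in(\Lambda\setminus\{0\})/\mathcal U}N(v)^{-s}A_v(s)B(s)^{r_2}
\end{equation}
with $C_\Lambda>0$. Everything converges absolutely, since the number of classes $v$ with $N(v)\le X$ is $O_\Lambda(X)$. For $1<s\le\sigma$ all terms of the series are positive.

\smallskip
{\it 3) The function $\Xi$ decreases quickly.} By \eqref{norm}, \eqref{cplx} and Lemma 6, the logarithmic derivative of each term of \eqref{mellin} on $(1,\sigma]$ is at most
$$
-n\big(\log(\rho\sqrt{2\pi e})+0.035\big)\le-0.004\,n .
$$
Hence
\begin{equation}\label{fast}
0<\Xi(\sigma)\le e^{-0.002\,an}\,\Xi(1+a/2).
\end{equation}

\smallskip
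{\it 4) The function $\Xi$ cannot decrease quickly.} By \eqref{vert} and \eqref{mellin}, $|\Xi(\sigma+it)|\le\Xi(\sigma)$. So Fourier inversion gives, for every Schwartz function $\varphi$ on $\R$,
\begin{equation}\label{pars}
\Big|\int_0^\infty\Theta(x)x^{-\sigma}\varphi(\log x)\frac{dx}x\Big|\le C_\varphi\,\Xi(\sigma),
\end{equation}
where $C_\varphi$ depends only on $\varphi$. By \eqref{mono} we have $\Theta\ge1$ on $[2,\infty)$, and
$$
\frac{\Theta(x)}x\le\frac{2\Theta(x_0)}{x_0}\qquad(2\le x_0\le3\le x).
$$
Average this over $x_0$ against a fixed smooth bump in $[2,3]$ and use \eqref{pars}. We get $\Theta(x)\le C_1x\,\Xi(\sigma)$ for $x\ge3$, with an absolute constant $C_1$.

Let $\beta(x)\in[0,1]$ be a fixed smooth function equal to $1$ on $(0,3]$ and to $0$ on $[4,\infty)$. Split the integral for $\Xi(1+a/2)$ using $\beta$ and $1-\beta$. The first part is bounded by \eqref{pars} with $\varphi(\log x)=\beta(x)x^{a/2}$. The second part is at most $C_1\Xi(\sigma)\int_3^\infty x^{-1-a/2}dx$. Hence
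$$
\Xi(1+a/2)\le C_2\,\Xi(\sigma)
$$
with an absolute constant $C_2$. For large $n$ this contradicts \eqref{fast}. \hfill$\square$

\head{Proof of Theorem 4(b).} Let $\Lambda$ be algebraic. By Lemma 5 and the semicontinuity of $\mu$, we have $F(\mathbf tv)\ge\mu(\Lambda)$ for all $\mathbf t\in\T$ and all nonzero $v\in\Lambda$. The norm $|\cdot|$ is now Euclidean, so
$$
Q(x,y)=d^{-d/n}\big(d|x|^2+y^2\big)
$$
is a quadratic form of determinant $1$. By the inequality of arithmetic and geometric means, $Q\ge n\,d^{-d/n}F^{2/n}$. Lemma 7 and the bound $\omega\le(2\pi e/d)^{d/2}$ give
$$
\mu(\Lambda)\le0.97^n\,d^{d/2}(2\pi e)^{-n/2}\le\frac{0.97^d}\omega .
$$
By Lemma 4 the same bound holds for $\alpha_d$. This completes the proof of Theorem 4, and with it the proof of Theorem 1. \hfill$\square$

\end{document}
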